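\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Oin}{\Omega^{\mathrm{in}}}
\newcommand{\Oout}{\Omega^{\mathrm{out}}}
\newcommand{\yes}{\textsf{yes}}
\newcommand{\no}{\textsf{no}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\feas}{feas}
\DeclareMathOperator{\rows}{rows}
\DeclareMathOperator{\col}{col}
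\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PolFeas}{PolFeas}
\DeclareMathOperator{\Plu}{Plu}
\DeclareMathOperator{\PCSP}{PCSP}

\title{One Gadget Suffices:\\ A Short Proof of the Reduction Theorem\\ for Valued Promise CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barto, Butti, Kazda, Viola, and \v{Z}ivn\'y proved that a homomorphism between the
valued minions of plurimorphisms of two valued promise CSPs yields a polynomial-time
reduction. We give a short proof. It rests on the observation that every instance is an
average of copies of one formula of bounded size, so that a single gadget carries the
whole reduction.

The proof uses polymorphisms one at a time. It therefore works under a strictly weaker
hypothesis, and shows that polymorphisms already determine the complexity of a valued
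promise CSP. This answers a question of the same authors.
\end{abstract}

\section{Introduction}

Why should a map between the symmetries of two computational problems give a reduction
between them? For constraint satisfaction problems (CSPs) on finite domains there is a
short answer: the symmetries, called \emph{polymorphisms}, are themselves the solutions
of an instance, and that instance can serve as a gadget.

For decision problems, this idea goes back to~\cite{JCG97} and was developed
in~\cite{BJK05,BOP18}. It led to the theorem that minion homomorphisms give reductions
between promise CSPs (PCSPs)~\cite{BBKO21}, which also has a categorical
proof~\cite{HJO26}. For optimization problems a gadget needs weights as well, and these
come from linear programming duality. This was carried out for exact optimization
in~\cite{CCCJZ13}, and for constant factor approximation in unpublished work of Kazda,
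cf.~\cite[Appendix~C]{BBKVZ}.

Barto, Butti, Kazda, Viola, and \v{Z}ivn\'y~\cite{BBKVZ} extended the theory to
\emph{valued PCSPs} with fixed completeness and soundness, a class that contains gap
problems such as Gap Label Cover. Their polymorphisms, which are close to those
of~\cite{BCR15}, are defined by linear inequalities with a slope parameter, and a
\emph{plurimorphism} is a family of polymorphisms with a common slope. Their main
theorem~\cite[Theorem~4.5]{BBKVZ} turns a homomorphism between two collections of
plurimorphisms into a polynomial-time reduction. It accounts, e.g., for H\aa stad's
reduction to linear equations~\cite{Has01} and for its extension to promise equations
over finite groups~\cite{BLZ25}.

The proof in~\cite{BBKVZ}, the only one we know of, composes three reductions through an
auxiliary Valued Minor Condition problem. Instances of that problem carry a global
promise quantified over plurimorphisms, which the first reduction establishes, the second
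transports, and the third uses. The third reduction constructs a gadget for each
constraint, all in one linear program, and couples them by a scaling factor and by two
shifts per constraint. Plurimorphisms arise from the dual of this program.

\smallskip
In this paper we show that there is no need to couple gadgets, because one gadget is
enough. Group the constraints of an instance by their relational symbol and draw one
random constraint from each group. The result is always a copy of the same small formula
$\Gamma$, and if the weights in $\Gamma$ are the total weights of the groups, then the
instance is exactly the average of these copies. The reduction finds a gadget for
$\Gamma$, by solving a linear system of bounded dimension, and substitutes it for every
copy. The auxiliary problem, its promise, the shifts, and the plurimorphisms all drop
out. In particular, it suffices that the homomorphism sends polymorphisms to
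polymorphisms. Whether polymorphisms are enough to determine complexity was left open
in~\cite[Section~6]{BBKVZ}.

Merging finitely many relations into one is a familiar device, see
\cite[Section~3]{CCJKPZ17} for valued CSPs and \cite[Section~3]{BDGJJR12} for counting
CSPs. There each constraint is padded with fresh variables. Padding changes the optimum,
which is not acceptable when the thresholds are fixed. The new step here is to fill the
remaining positions with the other constraints of the instance and to let the weights of
$\Gamma$ depend on the instance. The other ingredients are known. Gadgets are glued as
in~\cite{BBKO21}. Our use of Farkas' lemma is the one-formula case
of~\cite[Proposition~3.18]{BBKVZ}, and the treatment of slope zero and the penalty
outside the support minion also follow~\cite{BBKVZ}. We prove all of these steps; the
only result we quote is Farkas' lemma.

Section~\ref{sec:vpcsp} recalls the setting and constructs a gadget.
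Section~\ref{sec:red} states and proves the reduction theorem. Section~\ref{sec:ex},
which the proof does not need, shows that our hypothesis is strictly weaker than the
original one.

\section{Valued Promise CSP}\label{sec:vpcsp}

The definitions in this section are those of~\cite{BBKVZ}. In particular, we allow
several sorts, infinite payoffs, and zero weights.

\subsection{Preliminaries}

Probability distributions are on finite sets and have rational probabilities; $\Delta N$
is the set of distributions on $N$. Juxtaposition of maps denotes composition.

Fix a finite set $\tau$ of sorts. A \emph{sorted set} is a set $A$ with a map
$\sort\colon A\to\tau$, and $A_r$ is its set of elements of sort $r$. If $A$ and $X$ are
sorted, $A^X$ consists of the sort-preserving maps $X\to A$. If $N$ is a nonempty finite
set without sorts, $A^N$ is the sorted set whose elements of sort $r$ are the maps
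$N\to A_r$. An \emph{$N$-ary function from $A$ to $B$} is a sort-preserving map
$f\colon A^N\to B$. Its \emph{minor} given by $\pi\colon N\to N'$ is the $N'$-ary
function $f^{(\pi)}(\mathbf a)=f(\mathbf a\pi)$. The \emph{projections}
$\proj_n(\mathbf a)=\mathbf a(n)$ satisfy $\proj_n^{(\pi)}=\proj_{\pi(n)}$.

For a sorted set $Z$, a \emph{matrix} $M\in A^{Z\times N}$ has entries
$M(z,n)\in A_{\sort(z)}$. Its $n$-th column is $\col_n(M)\in A^Z$, and its rows form a
map $\rows(M)\colon Z\to A^N$. Thus $\proj_n\rows(M)=\col_n(M)$.

\begin{theorem}[Farkas' lemma {\cite[Section~7.3]{Sch86}}]\label{thm:farkas}
If a finite system $F\mathbf v\le\mathbf b$ with rational coefficients has no rational
solution $\mathbf v\ge0$, then some rational vector $\mathbf u\ge0$ satisfies
$\mathbf u^TF\ge0$ and $\mathbf u^T\mathbf b<0$.
\end{theorem}

\subsection{Valued structures and templates}

\begin{definition}[Structures and payoff formulas]
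A \emph{signature} consists of a finite set of sorts and a finite set $\sigma$ of
symbols, each $\phi\in\sigma$ having a finite sorted set $\ar(\phi)$ as its arity. A
\emph{valued structure} $\bA$ has a finite sorted domain $A$ and a function
$\phi^{\bA}\colon A^{\ar(\phi)}\to\Q\cup\{-\infty\}$ for each $\phi\in\sigma$.

A \emph{payoff formula} over a finite sorted set $X$ is a finite formal sum of
\emph{constraints} $\Phi=\sum_{i\in I}w_i\phi_i(\mathbf x_i)$, with rational weights
$w_i\ge0$ and $\mathbf x_i\in X^{\ar(\phi_i)}$. We put $w(\Phi)=\sum_iw_i$ and
\[
\Phi^{\bA}(h)=\sum_{i\in I}w_i\,\phi_i^{\bA}(h\mathbf x_i)\qquad(h\in A^X),
\]
where $0\cdot(-\infty)=-\infty$. We write $\feas(\phi^{\bA})$ and $\feas(\Phi^{\bA})$ for
the sets of \emph{feasible} arguments, i.e., those with a finite value.
\end{definition}

Note that a constraint of weight zero still has to be feasible.

\begin{definition}[Valued PCSP]
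Let $\bA,\bB$ be valued structures in one signature and let $c,s\in\Q$. A payoff formula
$\Phi$ over $X$ is a \yes{} instance if $\Phi^{\bA}(h)\ge c\,w(\Phi)$ for some
$h\in A^X$, and a \no{} instance if $\Phi^{\bB}(h)<s\,w(\Phi)$ for all $h\in B^X$. If no
formula is both, then $(\bA,\bB,c,s)$ is a \emph{valued promise template}, and
$\PCSP(\bA,\bB,c,s)$ is the problem of telling the two kinds apart.
\end{definition}

Between two such problems, $\le$ denotes the existence of a polynomial-time map that
sends \yes{} instances to \yes{} instances and \no{} instances to \no{} instances.

\subsection{Polymorphisms}

Let $\Mat(\bA,N)$ be the set of pairs $(\phi,M)$ with $\phi\in\sigma$ and
$M\in A^{\ar(\phi)\times N}$ such that all columns of $M$ lie in $\feas(\phi^{\bA})$. Let
$\sM^{(N)}$ be the set of $N$-ary functions $f$ from $A$ to $B$ such that
$f\rows(M)\in\feas(\phi^{\bB})$ for all $(\phi,M)\in\Mat(\bA,N)$. The collection of these
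sets is denoted by $\sM=\PolFeas(\bA,\bB)$.

\begin{definition}[Polymorphisms and plurimorphisms]
An $N$-ary \emph{weighting} is a pair $\Omega=(\Oin,\Oout)$ with $\Oin\in\Delta N$ and
$\Oout\in\Delta\sM^{(N)}$. For a rational $\kappa\ge0$, it is a
\emph{$\kappa$-polymorphism} of $(\bA,\bB,c,s)$ if every $(\phi,M)\in\Mat(\bA,N)$
satisfies
\begin{equation}\label{eq:pol}
\E_{f\sim\Oout}\phi^{\bB}(f\rows(M))-s\;\ge\;
\kappa\Big(\E_{n\sim\Oin}\phi^{\bA}(\col_n(M))-c\Big).
\end{equation}
A \emph{polymorphism} is a $\kappa$-polymorphism for some $\kappa$. A
\emph{plurimorphism} is a finite family of $\kappa$-polymorphisms with one common
$\kappa$. The plurimorphisms form the \emph{valued minion} $\Plu(\bA,\bB,c,s)$.
\end{definition}

Subtracting $c$ from all payoffs in $\bA$ and $s$ from all payoffs in $\bB$, and setting
both thresholds to zero, changes neither the \yes{} and \no{} instances, nor $\sM$, nor
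the inequalities~\eqref{eq:pol}. We may thus always assume that $c=s=0$.

\subsection{A canonical payoff formula}

The gadget will be a formula over the set of variables $A^N$, so that its assignments are
$N$-ary functions.

\begin{proposition}[Canonical payoff formula]\label{prop:gadget}
Let $(\bA,\bB,0,0)$ be a valued promise template, $\sM=\PolFeas(\bA,\bB)$, $N$ a finite
set, $\alpha\colon N\to\Q$, and $\beta\colon\sM^{(N)}\to\Q$. Suppose that
$\alpha(n_0)\ge0$ for some $n_0\in N$, and that every $N$-ary polymorphism $\Omega$
satisfies
\begin{equation}\label{eq:hyp}
\E_{n\sim\Oin}\alpha(n)\ge0\quad\Longrightarrow\quad\E_{f\sim\Oout}\beta(f)\ge0.
\end{equation}
Then there are a payoff formula $\Theta$ over $A^N$ and a rational $\gamma\ge0$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{g:in} $\Theta^{\bA}(\proj_n)\ge\gamma\,\alpha(n)$ for all $n\in N$,
\item\label{g:out} $\Theta^{\bB}(f)\le\beta(f)$ for all $f\in\sM^{(N)}$,
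\item\label{g:feas} $\feas(\Theta^{\bB})=\sM^{(N)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We look for $\Theta=\sum_{(\phi,M)\in\Mat(\bA,N)}v_{\phi,M}\,\phi(\rows(M))$, keeping the
constraints of weight zero. Item~\ref{g:feas} then holds by the definition of
$\sM^{(N)}$. The other two items form the following system in the nonnegative unknowns
$v_{\phi,M}$ and $\gamma$.
\begin{equation}\label{eq:lp}
\begin{aligned}
\gamma\,\alpha(n)-\sum_{(\phi,M)}v_{\phi,M}\,\phi^{\bA}(\col_n(M))&\le0
   &&(n\in N),\\
\sum_{(\phi,M)}v_{\phi,M}\,\phi^{\bB}(f\rows(M))&\le\beta(f)
   &&(f\in\sM^{(N)}).
\end{aligned}
\end{equation}
All coefficients are finite. If there is no solution, Theorem~\ref{thm:farkas} gives
rationals $\lambda_n,\mu_f\ge0$ with
\begin{gather*}
\sum_f\mu_f\,\phi^{\bB}(f\rows(M))\ge\sum_n\lambda_n\,\phi^{\bA}(\col_n(M))
\quad\text{for all }(\phi,M)\in\Mat(\bA,N),\\
\sum_n\lambda_n\,\alpha(n)\ge0,\qquad\sum_f\mu_f\,\beta(f)<0.
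\end{gather*}
By the last inequality $\mu\ne0$, so after rescaling $(\lambda,\mu)$ we may assume that
$\mu$ is a distribution $\Oout$. Put $\kappa=\sum_n\lambda_n$. Let $\Oin=\lambda/\kappa$
if $\kappa>0$, and let $\Oin$ be concentrated on $n_0$ if $\kappa=0$. In both cases
$\lambda=\kappa\,\Oin$ and $\E_{n\sim\Oin}\alpha(n)\ge0$. Hence $\Omega$ is a
$\kappa$-polymorphism that violates~\eqref{eq:hyp}, a contradiction.
\end{proof}

\section{Homomorphisms and reductions}\label{sec:red}

\begin{definition}[Support minion]
The \emph{support minion} $\sS$ of a valued promise template is given by the sets
$\sS^{(N)}\subseteq\sM^{(N)}$ of those $f$ for which $\Oout(f)>0$ for some $N$-ary
polymorphism $\Omega$.
\end{definition}

Both $\sM$ and $\sS$ are closed under minors. Indeed, let $\pi\colon N\to N'$. Applying
$f^{(\pi)}$ to the rows of a matrix $M$ is the same as applying $f$ to the rows of the
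matrix with columns $\col_{\pi(n)}(M)$, $n\in N$. This gives the claim for $\sM$. It also
shows that pushing $\Oin$ forward along $\pi$ and $\Oout$ along $f\mapsto f^{(\pi)}$
preserves~\eqref{eq:pol}, which gives the claim for $\sS$.

Consider now two templates $(\bA,\bB,c,s)$ and $(\bA',\bB',c',s')$, possibly in different
signatures; primes mark the objects belonging to the second. A \emph{minion homomorphism}
$\xi\colon\sS\to\sS'$ is an arity-preserving map with $\xi(f^{(\pi)})=\xi(f)^{(\pi)}$ for
all $f$ and $\pi$. A map $\pi\colon N\to A'_r$ is also a possible argument of $\xi(f)$,
and we have
\begin{equation}\label{eq:decode}
\xi(f)(\pi)=\xi(f)^{(\pi)}(\id_{A'_r})=\xi(f^{(\pi)})(\id_{A'_r})
\qquad(f\in\sS^{(N)}).
\end{equation}
In particular, $\xi$ is determined by its values in the finitely many arities $A'_r$, so
there are only finitely many minion homomorphisms $\sS\to\sS'$.

\begin{definition}[Valued minion homomorphism]
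Let $\Xi$ be a distribution on the minion homomorphisms $\sS\to\sS'$. For a polymorphism
$\Omega$ of $(\bA,\bB,c,s)$, let $\Xi(\Omega)$ be the weighting formed by $\Oin$ and the
distribution of $\xi(f)$, where $\xi\sim\Xi$ and $f\sim\Oout$ are independent.
\begin{itemize}
\item $\Xi$ is a \emph{valued minion homomorphism} from $\Plu(\bA,\bB,c,s)$ to
$\Plu(\bA',\bB',c',s')$ if $(\Xi(\Omega_j))_{j\in J}$ is a plurimorphism of the second
template for every plurimorphism $(\Omega_j)_{j\in J}$ of the first.
\item $\Xi$ \emph{preserves polymorphisms} if $\Xi(\Omega)$ is a polymorphism of the
second template for every polymorphism $\Omega$ of the first.
\end{itemize}
\end{definition}

The first notion is the one from~\cite{BBKVZ}, and the second is its special case
$|J|=1$. The last sentence of the following theorem, which is
\cite[Theorem~4.5]{BBKVZ}, is therefore immediate from the rest.

\begin{theorem}[Reductions via polymorphisms]\label{thm:main}
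Let $(\bA,\bB,c,s)$ and $(\bA',\bB',c',s')$ be valued promise templates, and assume that
$\PCSP(\bA,\bB,c,s)$ has a \no{} instance. If some distribution $\Xi$ on the minion
homomorphisms $\sS\to\sS'$ preserves polymorphisms, then
\[
\PCSP(\bA',\bB',c',s')\le\PCSP(\bA,\bB,c,s).
\]
In particular, this holds whenever there is a valued minion homomorphism from
$\Plu(\bA,\bB,c,s)$ to $\Plu(\bA',\bB',c',s')$.
\end{theorem}

The proof has two steps. We first write the input as an average of copies of one formula
$\Gamma$, and then replace each copy by a canonical payoff formula $\Theta$.

\subsection{From an instance to one formula}

\begin{proposition}[Instances are averages]\label{prop:average}
Fix a signature with set of symbols $\sigma'$. From a payoff formula $\Phi$ over $X$ one
can compute in polynomial time
\begin{itemize}
\item a payoff formula $\Gamma=\sum_{j=1}^kW_j\,\psi_j(\mathbf z_j)$ with
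$k\le2|\sigma'|$, whose set of variables $Z$ is the disjoint union of the sets
$\ar(\psi_j)$, the $\mathbf z_j$ being the inclusions, and
\item a distribution $p$ with full support on a finite set $T$, and tuples
$\mathbf y_t\in X^Z$ for $t\in T$,
\end{itemize}
such that every variable occurring in $\Phi$ occurs in some $\mathbf y_t$, and
\begin{equation}\label{eq:average}
\Phi^{\bC}(h)=\E_{t\sim p}\Gamma^{\bC}(h\mathbf y_t)
\end{equation}
for every valued structure $\bC$ in this signature and every $h\in C^X$.
\end{proposition}

\begin{proof}
Write $\Phi=\sum_{i\in I}w_i\phi_i(\mathbf x_i)$. Partition $I$ into nonempty groups
$I_1,\dots,I_k$, placing two constraints together when they have the same symbol and
their weights are both positive or both zero. Let $\psi_j$ be the symbol and $W_j$ the
total weight of $I_j$; this defines $\Gamma$. For $i\in I_j$ put $p_j(i)=w_i/W_j$ if
$W_j>0$, and $p_j(i)=1/|I_j|$ otherwise. Then $p_j$ is a distribution with full support
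on $I_j$, and $w_i=W_j\,p_j(i)$. Now draw one constraint from each group independently:
\[
T=I_1\times\dots\times I_k,\qquad p(t)=\prod_{j}p_j(t_j),\qquad
\mathbf y_t\mathbf z_j=\mathbf x_{t_j}.
\]
Note that $|T|\le|I|^k$. Every constraint is drawn with positive probability, so if $h$
makes some constraint infeasible, both sides of~\eqref{eq:average} are $-\infty$.
Otherwise the right-hand side is
$\sum_jW_j\sum_{i\in I_j}p_j(i)\,\psi_j^{\bC}(h\mathbf x_i)=\Phi^{\bC}(h)$.
\end{proof}

We remark that only the marginals of $p$ matter, so the polynomial growth can be avoided.
For each $j$, cut $[0,1)$ into intervals of lengths $p_j(i)$, and let one uniformly random
point select a constraint from every group. For nonempty $I$ there are at most $|I|$
outcomes, and they can serve as $T$.

\subsection{From one formula to the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We assume $c=s=c'=s'=0$ and fix a \no{} instance $\Psi_0$ of $\PCSP(\bA,\bB,0,0)$. Let
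$\Phi$ over $X$ be an instance of $\PCSP(\bA',\bB',0,0)$. We may assume that every
variable occurs in a constraint.\footnote{If the sort of an unused variable is empty in
$A'$, then $\Phi$ is not a \yes{} instance and we output $\Psi_0$. Otherwise the sort is
nonempty in $B'$ as well, by the template condition for the empty formula over that one
variable, and the variable can be deleted.}
Apply Proposition~\ref{prop:average} to $\Phi$ and put
\[
N=\feas(\Gamma^{\bA'})\subseteq (A')^Z,\qquad\alpha(n)=\Gamma^{\bA'}(n)\quad(n\in N).
\]
If no $n\in N$ has $\alpha(n)\ge0$, then $\Phi$ is not a \yes{} instance
by~\eqref{eq:average}, and we output $\Psi_0$. From now on we assume that such an $n$
exists.

\medskip\noindent\emph{The gadget.}
Let $G\in(A')^{Z\times N}$ be the matrix whose $n$-th column is $n$. Its $z$-th row is
the map $\pi_z\colon N\to A'_{\sort(z)}$ given by $\pi_z(n)=n(z)$. Let $G_j$ be the
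submatrix with $\rows(G_j)=\rows(G)\,\mathbf z_j$. By the choice of $N$ we have
$(\psi_j,G_j)\in\Mat(\bA',N)$. For $n\in N$ and $g\in\sS'^{(N)}$,
\begin{equation}\label{eq:sums}
\alpha(n)=\sum_jW_j\,\psi_j^{\bA'}(\col_n(G_j)),\qquad
\Gamma^{\bB'}(g\rows(G))=\sum_jW_j\,\psi_j^{\bB'}(g\rows(G_j)),
\end{equation}
and all terms are finite. For $f\in\sS^{(N)}$ define
\[
\beta(f)=\E_{\xi\sim\Xi}\Gamma^{\bB'}\big(\xi(f)\rows(G)\big).
\]
Put $K=1+\sum_{f\in\sS^{(N)}}|\beta(f)|$, and give every
$f\in\sM^{(N)}\setminus\sS^{(N)}$ the penalty $\beta(f)=-K/\min_tp(t)$.

Let $\Omega$ be an $N$-ary polymorphism of $(\bA,\bB,0,0)$. Then $\Oout$ is supported on
$\sS^{(N)}$, and $\Xi(\Omega)$ is a $\kappa'$-polymorphism of $(\bA',\bB',0,0)$ for some
$\kappa'\ge0$. Multiply its inequality~\eqref{eq:pol} for $(\psi_j,G_j)$ by $W_j$ and sum
over $j$. By~\eqref{eq:sums}, the result is
\[
\E_{f\sim\Oout}\beta(f)\;\ge\;\kappa'\E_{n\sim\Oin}\alpha(n).
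\]
So~\eqref{eq:hyp} holds, and Proposition~\ref{prop:gadget} provides $\Theta$ and
$\gamma$.

\medskip\noindent\emph{The output.}
For each $t\in T$ take a copy of $\Theta$ over $\{t\}\times A^N$ with its weights
multiplied by $p(t)$, and add up the copies. Whenever
$\mathbf y_t(z)=\mathbf y_{t'}(z')$, identify the variables $(t,\mathbf a\pi_z)$ and
$(t',\mathbf a\pi_{z'})$ for all $\mathbf a\in A^{D}$, where
$D=A'_{\sort(z)}=A'_{\sort(z')}$ is regarded as a set without sorts. We output the
resulting formula $\Psi$. By construction, for $\bC\in\{\bA,\bB\}$ the assignments for
$\Psi$ with values in $C$ are the families $(f_t)_{t\in T}$ of $N$-ary functions from $A$
to $C$ such that
\begin{equation}\label{eq:glue}
f_t^{(\pi_z)}=f_{t'}^{(\pi_{z'})}\quad\text{whenever}\quad
\mathbf y_t(z)=\mathbf y_{t'}(z'),
\end{equation}
and the payoff of such a family is $\E_{t\sim p}\Theta^{\bC}(f_t)$.

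\medskip\noindent\emph{Completeness.}
Suppose that $\Phi^{\bA'}(h)\ge0$. Since $p$ has full support, \eqref{eq:average} shows
that $h\mathbf y_t\in N$ for all $t$. Put $f_t=\proj_{h\mathbf y_t}$. Then
$f_t^{(\pi_z)}=\proj_{h(\mathbf y_t(z))}$, so~\eqref{eq:glue} holds. By
Proposition~\ref{prop:gadget}\ref{g:in} and~\eqref{eq:average},
\[
\E_{t\sim p}\Theta^{\bA}(f_t)\;\ge\;\gamma\E_{t\sim p}\alpha(h\mathbf y_t)
\;=\;\gamma\,\Phi^{\bA'}(h)\;\ge\;0,
\]
so $\Psi$ is a \yes{} instance.

\medskip\noindent\emph{Soundness.}
Suppose that $\Psi$ is not a \no{} instance, i.e., some family $(f_t)$
satisfies~\eqref{eq:glue} and $\E_{t\sim p}\Theta^{\bB}(f_t)\ge0$. By items~\ref{g:feas}
and~\ref{g:out} of Proposition~\ref{prop:gadget}, all $f_t$ lie in $\sM^{(N)}$ and
$\sum_tp(t)\beta(f_t)\ge0$. A function $f_t\notin\sS^{(N)}$ would contribute at most $-K$
to this sum, while the other terms together contribute less than $K$. Hence all $f_t$ lie
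in $\sS^{(N)}$.

Let $\xi\colon\sS\to\sS'$ be a minion homomorphism. By~\eqref{eq:decode}
and~\eqref{eq:glue}, the element $\xi(f_t)(\pi_z)\in B'_{\sort(z)}$ depends only on the
variable $x=\mathbf y_t(z)$; call it $h_\xi(x)$. This defines $h_\xi\in(B')^X$ with
$h_\xi\mathbf y_t=\xi(f_t)\rows(G)$ for all $t$. By~\eqref{eq:average},
\[
\E_{\xi\sim\Xi}\Phi^{\bB'}(h_\xi)
=\E_{t\sim p}\ \E_{\xi\sim\Xi}\Gamma^{\bB'}\big(\xi(f_t)\rows(G)\big)
=\E_{t\sim p}\beta(f_t)\ge0.
\]
Thus $\Phi^{\bB'}(h_\xi)\ge0$ for some $\xi$, and $\Phi$ is not a \no{} instance.

\medskip\noindent\emph{Running time.}
The set $N$ depends only on the list $\psi_1,\dots,\psi_k$, for which there are finitely
many possibilities. The sets $\Mat(\bA,N)$, $\sM^{(N)}$, $\sS^{(N)}$ and the action of
$\Xi$ on $\sS^{(N)}$ can therefore be stored in a fixed finite table. With this table,
$\alpha$ and $\beta$ are computed from the $W_j$ and $\min_tp(t)$ by a bounded number of
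arithmetic operations. System~\eqref{eq:lp} has a bounded number of unknowns and
inequalities, so Fourier--Motzkin elimination solves it in polynomial time. Finally,
identifying the variables amounts to finding the connected components of a graph on
$T\times A^N$.
\end{proof}

\section{A separating example}\label{sec:ex}

We give two templates to which Theorem~\ref{thm:main} applies although there is no valued
minion homomorphism from the first to the second.

\begin{example}[Equations modulo 2 or 3]
There is one sort, and all thresholds are zero. Let $A=\{0,1\}$ and let $B$ be the
disjoint union of $\Z_2$ and $\Z_3$. The first template has a ternary symbol $\rho$ and a
unary symbol $\zeta$, with payoff $0$ on all feasible tuples. In $\bA$, the feasible
tuples are the triples with exactly one $1$ for $\rho$, and the element $0$ for $\zeta$.
In $\bB$, they are the triples that lie in one $\Z_q$ and sum to $1$ for $\rho$, and the
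two zeros for $\zeta$. The second template $(\bA',\bB',0,0)$ is obtained by adding two
unary symbols $\psi_+,\psi_-$ with
\[
\psi_\pm^{\bA'}(a)=\pm1\quad(a\in A),\qquad
\psi_\pm^{\bB'}(b)=\pm q\quad(b\in\Z_q,\ q\in\{2,3\}).
\]
Let $e_q\colon A\to\Z_q$ be reduction modulo $q$. Composing an assignment with $e_2$
doubles every finite payoff, so both are valued promise templates. The formula
$\zeta(x)+\rho(x,x,x)$ is a \no{} instance of the first.

The two templates have the same $\sM$. Regard the elements of $A^N$ as subsets of $N$.
Then $f\in\sM^{(N)}$ if and only if $f(\emptyset)$ is a zero and $f(U)+f(V)+f(W)=1$ holds,
within one $\Z_q$, for every partition of $N$ into possibly empty sets $U,V,W$. Taking
$W=\emptyset$ shows that all values of $f$ lie in a single group $\Z_{q(f)}$, and that
$e_2,e_3$ are the only unary members of $\sM$.

Every weighting $\Omega$ is a $\kappa$-polymorphism of the first template for all
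$\kappa$. By~\eqref{eq:pol} for $\psi_+$ and $\psi_-$, it is a $\kappa$-polymorphism of
the second exactly for $\kappa=\E_{f\sim\Oout}q(f)$. Hence $\sS=\sS'=\sM$, and the
distribution concentrated on the identity preserves polymorphisms.

Now let $\xi\colon\sM\to\sM$ be any minion homomorphism. It sends the symmetric function
$a_1+a_2+a_3 \bmod 2$ to a symmetric function $g$. Then $3g(\{1\})=1$, which forces
$q(g)=2$, and taking unary minors gives $\xi(e_2)=e_2$. Likewise, the image $g$ of
$2a_1+2a_2\bmod3$ satisfies $2g(\{1\})=1$, so $\xi(e_3)=e_3$. Thus every $\Xi$ fixes the
two unary weightings concentrated on $e_2$ and on $e_3$. This pair is a plurimorphism of
the first template. It is not a plurimorphism of the second, where its members require
$\kappa=2$ and $\kappa=3$, respectively. So no $\Xi$ is a valued minion homomorphism.
\end{example}

\section{Conclusion}

Once an instance is written as an average of copies of one formula, the reduction theorem
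for valued PCSPs needs only one small linear system and the gluing known from crisp
PCSPs. Theorem~\ref{thm:main} also shows that polymorphisms, with no record of their
slopes, determine the complexity of a valued PCSP that has a \no{} instance, up to
polynomial-time reductions. Our route bypasses the equivalence with the Valued Minor
Condition problem proved in~\cite{BBKVZ}, which remains of independent interest.

The gadget depends on the input only through the formula $\Gamma$ and the number
$\min_tp(t)$. It would be interesting to know whether every reduction by gadgets of this
kind comes from a distribution that preserves polymorphisms. This would be a valued
analogue of the characterization of gadget reductions between crisp PCSPs.

\end{document}
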